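\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\cH}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Distance functions and nonlocal geometric motion]
{Distance functions and nonlocal geometric motion: a short proof of
Feldman's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Feldman proved that the distance function to a semiconvex surface moving
by a certain nonlocal curvature law solves the variational evolution problem
for collapsing sandpiles. He obtained analogous results for two interacting
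cones and for compression molding. We give a short proof of these theorems.
No mass transport density is constructed. The sandpile law locates the center
of mass of each distance ray, and the variational inequality reduces to
Chebyshev's inequality on that ray. The regularity needed to integrate along
the rays is derived from Alexandrov's theorem and the area formula.
\end{abstract}

\maketitle

This paper concerns two evolution problems with the constraint $|Du|\le1$: the
model of collapsing sandpiles of L. C. Evans, M. Feldman and R. F. Gariepy
\cite{EFG}, and the model of compression molding of G. Aronsson and L. C. Evans
\cite{AE}. In each of them a formal argument predicts that the distance
function to a moving boundary is a solution when the boundary obeys a nonlocal
curvature law. Feldman \cite{Fel} proved these predictions for nonsmooth
boundaries with a lower curvature bound. Following the approach of Evans and
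Gangbo \cite{EGan}, he builds a mass transport density ray by ray, estimates
it, and shows that it solves a mass balance equation. The analysis is done in
charts on an outer parallel surface, and curvatures, velocities and ridge sets
have to be carried back and forth between the two surfaces. His is the only
proof known to us.

We prove the same theorems with two simplifications. First, we check the
variational inequality directly, by a one-line monotonicity argument on each
ray. This removes the transport density and the mass balance equation. Second,
we look only at boundary points from which a ray issues. Near such a point the
boundary is itself a semiconvex graph, so no parallel surfaces or partitions
of unity are needed. The same approach gives the compression molding theorem
in every dimension. No result of \cite{Fel} is used.

The individual ingredients have precedents. The monotonicity argument is the
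usual proof of Chebyshev's integral inequality, and G. Crasta and A. Malusa
\cite[Section 3]{CM25} use it to verify radial solutions of a model of sand in
a silo. Integration along distance rays appears in \cite{Fel}, in \cite{CM07}
for $C^2$ domains, and in the Steiner formula of D. Hug, G. Last and W. Weil
\cite{HLW} for general closed sets. The Lipschitz bound for the normal at
points with two tangent balls is classical, see \cite{Wal}. The parabolic form
of Alexandrov's theorem is due to N. Krylov \cite{Kry}. We prove each of these
in the form that we need. Apart from basic real analysis, we quote only
Alexandrov's theorem, Lebesgue's differentiation theorem and the area formula.

The plan is as follows. Section \ref{Not} fixes notation.
Sections \ref{Sand}--\ref{PfTwo} treat collapsing sandpiles, and
Section \ref{Mold} treats compression molding. Appendix \ref{App} contains the
parabolic Alexandrov theorem.

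\section{Notation}\label{Not}

We write $x=(x',x_n)$ for points of $\bR^n$, $B_r(x)$ for open balls, and
$\cH$ for Hausdorff measure. For a bounded open set $\Omega\subset\bR^n$ put
$$
d_\Omega(x)=\dist(x,\bR^n\setminus\Omega).
$$
An \emph{interior ball} at a point $y\notin\Omega$ is a ball contained in
$\Omega$ with $y$ on its boundary. Let $\gamma_\Omega(y)$ be the largest radius
of such a ball, and $0$ if there is none. A limit of interior balls is an
interior ball, so $\gamma_\Omega$ is upper semicontinuous.

Let $\{\Omega_t\}$, $0\le a<t<b\le\infty$, be a family of nonempty bounded open
sets. Put
$$
\Gamma_t=\partial\Omega_t,\qquad E=\{(x,t):x\in\Omega_t\},\qquad
\bG=\{(y,t):y\in\Gamma_t\}.
$$
The family is \emph{locally Lipschitz} if on each compact time interval there
is $M$ such that the symmetric difference of $\Omega_t$ and $\Omega_\tau$ lies
within distance $M|t-\tau|$ of each of $\Gamma_t$ and $\Gamma_\tau$. Then
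$d_{\Omega_t}(x)$ and $\dist(x,\Omega_t)$ are $M$-Lipschitz in $t$ on that
interval.

The surface $\bG$ is \emph{$(2,1)$ differentiable} at $(y,t)$ if, in suitable
orthonormal coordinates centered at $y$, the set $E$ coincides near $(0,t)$
with $\{(x,\tau):x_n>\Psi(x',\tau)\}$, where
\begin{equation}\label{reg}
\Psi(x',\tau)=-V(\tau-t)+\frac12\sum_{i=1}^{n-1}\kappa_ix_i^2
+o(|x'|^2+|\tau-t|).
\end{equation}
For brevity we then call $y$ a \emph{regular point} of $\Gamma_t$. The
$\kappa_i=\kappa_i(y)$ are the principal curvatures, normalized to be $1/R$ for
a ball of radius $R$. The number $V=V(y)$ is the outer normal velocity. It is
the time derivative at $(y,t)$ of the signed distance
$d_{\Omega_t}-\dist(\cdot,\Omega_t)$. At a regular point we put
$$
J(y,s)=\prod_{i=1}^{n-1}(1-\kappa_is).
$$

\section{The collapsing sandpiles model}\label{Sand}

Let $I_\infty[v]=0$ if $v\in L^2(\bR^n)$ and $|Dv|\le1$ a.e., and let
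$I_\infty[v]=+\infty$ otherwise. In \cite{EFG} the collapse of a pile that is
initially too steep is described, in a rescaled time, by
\begin{equation}\label{ev}
\frac wt-\partial_tw\in\partial I_\infty[w]\qquad\mbox{for a.e. }t.
\end{equation}
Thus $I_\infty[w(\cdot,t)]=0$, and for every $1$-Lipschitz $v\in L^2(\bR^n)$
\begin{equation}\label{VI}
\int_{\bR^n}\Big(\frac wt-\partial_tw\Big)(w-v)\,dx\ge0 .
\end{equation}

Two kinds of solutions were proposed in \cite{EFG}. For $\delta<\gamma$ let
$$
F(y,\gamma,\delta)=
\frac{\int_\delta^\gamma sJ(y,s)\,ds}{\int_\delta^\gamma J(y,s)\,ds}.
$$
A single cone $w=d_{\Omega_t}$ should move by the law
\begin{equation}\label{law1}
V(y)=\frac1t\,F\big(y,\gamma_{\Omega_t}(y),0\big),\qquad y\in\Gamma_t .
\end{equation}
Two interacting cones $w=\max(d_{\Omega^1_t},d_{\Omega^2_t})$ should move by
\begin{equation}\label{law2}
V(y)=\frac1t\,F\big(y,\gamma_k(y),\delta(y)\big),\qquad
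y\in\Gamma^k_t,\quad k=1,2,
\end{equation}
where $\gamma_k=\gamma_{\Omega^k_t}$ and
$\delta=\gamma_{\Omega^1_t\cap\Omega^2_t}$.

\begin{condition}[exterior ball condition with radius $r$]\label{cond}
For every $y\in\partial\Omega$ there is a unit vector $\omega$ such that
$B_r(y-r\omega)\cap\Omega=\emptyset$.
\end{condition}

Convex sets satisfy this for every $r$. We call a family $\{\Omega_t\}$
\emph{admissible} if it is locally Lipschitz and all its members satisfy
Condition \ref{cond} with the same radius $r>0$.

\begin{theorem}\label{one}
Let $\{\Omega_t\}$ be admissible, and let \eqref{law1} hold at every regular
point. Then $w=d_{\Omega_t}$ satisfies \eqref{ev}.
\end{theorem}

\begin{theorem}\label{two}
Let $\{\Omega^1_t\}$ and $\{\Omega^2_t\}$ be admissible, and let \eqref{law2}
hold at every regular point of each boundary; in particular its right-hand side
is defined there, that is, $\delta<\gamma_k$. Then
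$w=\max(d_{\Omega^1_t},d_{\Omega^2_t})$ satisfies \eqref{ev}.

The conclusion also holds if \eqref{law2} is assumed only at the regular points
where $\delta<\gamma_k$, provided that the set
$T_t=\{d_{\Omega^1_t}=d_{\Omega^2_t}>0\}$ is null for a.e.\ $t$.
\end{theorem}

\begin{remark}
These statements contain the four theorems of \cite[Section 2]{Fel}. The lower
curvature bound assumed there says that each $x\notin\overline\Omega$ lies on a
segment of length at least $2r_0$, starting on $\partial\Omega$, along which
$\dist(\cdot,\Omega)$ grows with slope one. The starting point then has an
exterior ball of radius $2r_0$. Letting $x$ tend to a given boundary point, we
obtain Condition \ref{cond} with $r=2r_0$.

Here we use the convention $\partial\Omega=\partial\overline\Omega$, which is
used tacitly in \cite[Section 3]{Fel} and cannot be omitted. Indeed, for a ball
with its center deleted, moving by \eqref{law1}, one finds
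$\int(w/t-\partial_tw)\,dx>0$, while \eqref{VI} forces this integral to vanish.
\end{remark}

\begin{remark}
The second part of Theorem \ref{two} allows whole rays of one cone to be buried
under the other. Some proviso is then necessary. If
$\Omega^1_t=\Omega^2_t=B_t(0)$, then \eqref{law2} holds with the limiting value
$F(y,\gamma,\gamma)=\gamma$, but \eqref{VI} fails for $v=0$.
\end{remark}

The idea of the proof is the following. Let $s$ be the arclength on the
distance ray issuing from $y$. On this ray $w=s$ and $\partial_tw=V(y)$, and the
volume element is $J\,ds$. The law \eqref{law1} says that $\bar s=tV(y)$ is the
center of mass of the ray. So the first factor in \eqref{VI} equals
$(s-\bar s)/t$, which is increasing and has mean zero. The second factor is
nondecreasing because $v$ is $1$-Lipschitz. Hence each ray makes a nonnegative
contribution to \eqref{VI}. Section \ref{Sets} justifies the integration along
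rays, and Sections \ref{PfOne} and \ref{PfTwo} complete the proofs.

\section{Properties of sets satisfying the exterior ball condition}\label{Sets}

Let $\{\Omega_t\}$ be admissible. All assertions below are local in $t$, so we
may use a single constant $M$. Write $\gamma=\gamma_{\Omega_t}$ and
$$
\Gamma_t^+=\{y\in\Gamma_t:\gamma(y)>0\}.
$$

At $y\in\Gamma^+_t$ an interior and an exterior ball are disjoint, hence
tangent. So the vector $\omega$ in Condition \ref{cond} is unique. We denote it
by $\nu(y)$. The interior balls at $y$ are then $B_s(y+s\nu(y))$,
$0<s\le\gamma(y)$. Put
$$
G(y,s)=y+s\nu(y).
$$
The segment $\{G(y,s):0<s<\gamma(y)\}$ is the \emph{distance ray} with
\emph{foot} $y$. For $s<\gamma(y)$ the closed ball of radius $s$ about $G(y,s)$
lies, except for $y$, in the largest interior ball at $y$. Hence
$d_{\Omega_t}=s$ on the ray, and different rays are disjoint. Conversely, each
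$x\in\Omega_t$ equals $G(y,s)$, where $y$ is a nearest boundary point and
$s=d_{\Omega_t}(x)\le\gamma(y)$.

By \eqref{reg}, regular points belong to $\Gamma_t^+$. Comparison with the two
tangent balls gives $-1/r\le\kappa_i\le1/\gamma(y)$, so that
\begin{equation}\label{Jbd}
0<J(y,s)\le(1+s/r)^{n-1}\qquad\mbox{for }0\le s<\gamma(y).
\end{equation}

\begin{lemma}\label{graph}
Let $y_0\in\Gamma_{t_0}^+$, and take coordinates in which $y_0=0$ and
$\nu(y_0)=e_n$. In some cylinder $Q=\{|x'|<\rho,\ |x_n|<h,\ |t-t_0|<\rho\}$ we
have $E=\{x_n>\Psi(x',t)\}$ and $\bG=\{x_n=\Psi(x',t)\}$, where $\Psi$ is
Lipschitz and $\Psi+C|x'|^2$ is convex in $x'$ for some constant $C$.
\end{lemma}

\begin{proof}
Since $\dist(x,\Omega_t)$ is continuous, a limit of exterior balls at points
$(y,t)\to(0,t_0)$ is an exterior ball at $(0,t_0)$, and so it is $B_r(-re_n)$.
Hence we can fix $0<h<\min(r/10,\gamma(0))$ such that $|\omega-e_n|\le1/10$ for
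all exterior balls $B_r(y-r\omega)$ at points $(y,t)\in\bG$ with
$|y'|,|y_n|,|t-t_0|\le h$. Then choose $\rho\le h$ so that $(x',h)\in\Omega_t$
and $(x',-h)\notin\overline{\Omega}_t$ whenever $|x'|,|t-t_0|<\rho$.

Let $(y,t)\in\bG\cap Q$, and let $c=y-r\omega$ be the center of an exterior
ball. For $0\le\lambda\le2h$ we have
$$
|y-\lambda e_n-c|^2=r^2-2r\lambda\,\omega\cdot e_n+\lambda^2\le(r-\lambda/2)^2,
$$
and therefore
\begin{equation}\label{below}
\dist(y-\lambda e_n,\Omega_t)\ge\lambda/2 .
\end{equation}
It follows that each vertical segment of $Q$ meets $\Gamma_t$ at exactly one
height $\Psi(x',t)$, and lies in $\Omega_t$ exactly above that height. If
$\lambda=\Psi(x',t)-\Psi(x',\tau)>0$, then \eqref{below} with
$y=(x',\Psi(x',t))$ gives $\lambda/2\le M|t-\tau|$. So $\Psi$ is Lipschitz in
$t$.

Finally, $c_n<-h$, and $|x'-c'|\le3r/10$ for $|x'|<\rho$. The graph of
$\Psi(\cdot,t)$ avoids $B_r(c)$, so
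$$
\Psi(x',t)\ge c_n+\sqrt{r^2-|x'-c'|^2},\qquad\mbox{with equality at }x'=y'.
$$
Thus $\Psi(\cdot,t)$ is a pointwise maximum of functions with uniformly bounded
first and second derivatives. This gives the Lipschitz bound and the
semiconvexity in $x'$.
\end{proof}

\begin{lemma}\label{ae}
For a.e.\ $t$, $\cH$-a.e.\ point of $\Gamma_t^+$ is regular.
\end{lemma}

\begin{proof}
Cover $\{(y,t):y\in\Gamma_t^+\}$ by countably many of the cylinders of Lemma
\ref{graph}, and apply Lemma \ref{alex} of the Appendix in each. For a.e.\ $t$
and $\cH$-a.e.\ $y\in\Gamma_t^+$, the expansion \eqref{taylor} of the graph
function says that
$$
(z-y)\cdot\nu(y)=P(z-y)-V(\tau-t)+o(|z-y|^2+|\tau-t|)
\quad\mbox{for }(z,\tau)\in\bG,
$$
with some quadratic form $P$ and some number $V$.

It remains to rotate the axes. Apply Lemma \ref{graph} at $(y,t)$ itself. In its
coordinates $z_n$ is a Lipschitz function of $(z',\tau)$, so the last display
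gives $z_n=O(|z'|^2+|\tau-t|)$. We may therefore replace $P(z)$ by $P(z',0)$ and
$|z|$ by $|z'|$. Diagonalizing $P(z',0)$ yields \eqref{reg}.
\end{proof}

We shall use the area formula \cite[3.2.20, 3.2.23]{Fed} in the following form.
Let $S\subset\bR^n$ be a compact set covered by finitely many Lipschitz graphs,
and let $G:S\times[0,L]\to\bR^n$ be Lipschitz. Then $G$ takes null sets for
$d\cH\,ds$ to Lebesgue null sets. If $G$ is injective on a Borel set $A$, then
$\int_{G(A)}f\,dx=\int_A(f\circ G)\,|\det DG|\,d\cH ds$ for bounded measurable
$f$, where $DG$ is the tangential differential.

\begin{proposition}\label{rays}
The following holds for a.e.\ $t$.

(a) For every bounded measurable $f$,
\begin{equation}\label{int}
\int_{\Omega_t}f\,dx=\int_{\Gamma_t^+}\int_0^{\gamma(y)}
f(G(y,s))\,J(y,s)\,ds\,d\cH(y).
\end{equation}

(b) Almost every $x\in\Omega_t$ lies on a ray with a regular foot $y$, and
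$\partial_td_{\Omega_t}(x)=V(y)$.
\end{proposition}

\begin{proof}
(a) Fix $t$ as in Lemma \ref{ae}. For $0<\eps\le r$ the set
$S_\eps=\{y\in\Gamma_t:\gamma(y)\ge\eps\}$ is compact, and by Lemma \ref{graph}
it is covered by finitely many Lipschitz graphs. If $y,z\in S_\eps$, the
interior ball of radius $\eps$ at either point is disjoint from the exterior
ball of radius $\eps$ at the other. That is,
$$
|\eps(\nu(y)+\nu(z))\pm(y-z)|\ge2\eps .
$$
Squaring and adding the two inequalities gives $\eps|\nu(y)-\nu(z)|\le|y-z|$. So
$G$ is Lipschitz on $S_\eps\times[0,\diam\Omega_t]$.

We compute $DG$ at a regular point $y\in S_\eps$. Use the coordinates of
\eqref{reg}, and write $\psi=\Psi(\cdot,t)$ and $K=\diag(\kappa_i)$. If
$z\in S_\eps$ is near $y$, then $\psi$ is differentiable at $z'$ because of the
two tangent balls. For fixed $\eta\in(0,1)$ and all $\xi$ with $|\xi|=\eta|z'|$,
semiconvexity and \eqref{reg} give
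\begin{align*}
D\psi(z')\cdot\xi&\le\psi(z'+\xi)-\psi(z')+C|\xi|^2\\
&=Kz'\cdot\xi+O(\eta^2|z'|^2)+o(|z'|^2).
\end{align*}
Since $\eta$ is arbitrary, $D\psi(z')=Kz'+o(|z'|)$, and so
$\nu(z)=e_n-(Kz',0)+o(|z'|)$. Thus
$$
DG(y,s)=\diag(1-\kappa_1s,\dots,1-\kappa_{n-1}s,1),\qquad\det DG=J.
$$

We have seen that $G$ is injective on $\{0<s<\gamma(y)\}$ and maps
$\{0<s\le\gamma(y)\}$ onto $\Omega_t$. The set $\{s=\gamma(y)\}$ is null by
Fubini's theorem, so its image is null. Now apply the area formula on
$\{y\in S_\eps,\ 0<s<\gamma(y)\}$ and let $\eps\to0$.

(b) The first assertion follows from (a) and Lemma \ref{ae}. As
$d_{\Omega_t}(x)$ is Lipschitz in $(x,t)$, for a.e.\ $t$ its time derivative
exists at a.e.\ $x$. Take such an $x$ on a ray with regular foot $y$. In the
coordinates of \eqref{reg} we have $x=se_n$ and
$\Psi(0,\tau)e_n\notin\Omega_\tau$. Hence
$$
d_{\Omega_\tau}(x)\le s-\Psi(0,\tau)=d_{\Omega_t}(x)+V(y)(\tau-t)+o(|\tau-t|)
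$$
for $\tau$ on both sides of $t$. So the derivative equals $V(y)$.
\end{proof}

\section{Proof of Theorem \ref{one}}\label{PfOne}

Let $v$ be $1$-Lipschitz, let $y$ be regular, and let
$0\le\delta<\gamma=\gamma(y)$. The function $\phi(s)=s-v(G(y,s))$ is
nondecreasing. The number $\bar s=F(y,\gamma,\delta)$ satisfies
$\int_\delta^\gamma(s-\bar s)J\,ds=0$. Since $J>0$, we obtain
\begin{equation}\label{cheb}
\int_\delta^\gamma(s-\bar s)\,\phi(s)\,J\,ds
=\int_\delta^\gamma(s-\bar s)\big(\phi(s)-\phi(\bar s)\big)J\,ds\ge0 .
\end{equation}

The function $w(\cdot,t)=d_{\Omega_t}$ is $1$-Lipschitz and has compact support.
Outside $\Omega_t$ the function $w$ takes its minimum value $0$, so
$\partial_tw=0$ there wherever it exists. By Proposition \ref{rays}, for a.e.\
$t$ and all $v$,
$$
\int_{\bR^n}\Big(\frac wt-\partial_tw\Big)(w-v)\,dx
=\frac1t\int_{\Gamma_t^+}\int_0^{\gamma(y)}
\big(s-tV(y)\big)\phi(s)\,J\,ds\,d\cH(y).
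$$
By \eqref{law1}, and \eqref{cheb} with $\delta=0$, the inner integral is
nonnegative. This proves \eqref{VI}. \qed

\section{Proof of Theorem \ref{two}}\label{PfTwo}

Write $d_k=d_{\Omega^k_t}$, and fix $t$ for which Proposition \ref{rays} holds
for both families and $\partial_tw$ exists a.e.\ in $\bR^n$.

We first reduce the first assertion to the second, by showing that $T_t$ is null
if $\delta<\gamma_k$ at all regular points. Almost every $x\in T_t$ satisfies
$Dd_1(x)=Dd_2(x)$ and lies on a ray of each set with a regular foot. The
gradient of $d_k$ is the direction of the ray. So the two rays have the same
direction and the same foot $y=x-d_k(x)Dd_k(x)$. But then
$\delta(y)=\min(\gamma_1(y),\gamma_2(y))$, which is excluded. Thus $T_t$ is null.

Now let $\{j,k\}=\{1,2\}$, and let $y$ be a regular point of $\Gamma_t^k$. For
$0<s<\gamma_k(y)$, the interior ball $B_s(G(y,s))$ of $\Omega_t^k$ lies in
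$\Omega^j_t$ if and only if $d_j(G(y,s))\ge s$. These balls increase with $s$.
So the ray from $y$ meets the set $\{d_k>d_j\}$ exactly in
$\delta(y)<s<\gamma_k(y)$. The set $\{d_k>d_j\}$ is open in space-time, and on
it $w=d_k$ and $\partial_tw=\partial_td_k$. By Proposition \ref{rays},
\begin{multline*}
\int_{\{d_k>d_j\}}\Big(\frac wt-\partial_tw\Big)(w-v)\,dx\\
=\frac1t\int_{(\Gamma_t^k)^+}\int_{\delta(y)}^{\gamma_k(y)}
\big(s-tV(y)\big)\phi(s)\,J\,ds\,d\cH(y).
\end{multline*}
The inner integral vanishes if $\delta=\gamma_k$. Otherwise it is nonnegative by
\eqref{law2} and \eqref{cheb}. Add the results for $k=1,2$. The rest of $\bR^n$
consists of the null set $T_t$ and the set $\{w=0\}$, where $\partial_tw=0$ a.e.
This proves \eqref{VI}. \qed

\section{Compression molding model}\label{Mold}

In the model of \cite{AE}, plastic squeezed between two plates occupies a region
$\Omega_t$, and the pressure is $u=d_{\Omega_t}$. With $\chi$ the indicator
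function of $E$, the evolution is
\begin{equation}\label{cm}
\chi-\partial_t\chi\in\partial I_\infty[u].
\end{equation}
This means that $\partial_t\chi=\mu_t\,dt$ for nonnegative Radon measures
$\mu_t$ on $\bR^n$, and that for a.e.\ $t$ and every $1$-Lipschitz $v$
\begin{equation}\label{cmVI}
\int_{\Omega_t}(v-u)\,dx\le\int_{\bR^n}(v-u)\,d\mu_t .
\end{equation}
The law of motion found in \cite{AE} is $V=\gamma(1-\kappa\gamma/2)$. It is the
case $n=2$ of
\begin{equation}\label{law3}
V(y)=\int_0^{\gamma(y)}J(y,s)\,ds .
\end{equation}
The next theorem was proved in \cite[Section 8]{Fel} for expanding families in
the plane.

\begin{theorem}\label{three}
Let $\{\Omega_t\}$ be admissible, and let \eqref{law3} hold at every regular
point. Then \eqref{cm} holds, and $\mu_t$ is the measure $V\,d\cH$ on
$\Gamma_t^+$.
\end{theorem}

\begin{proof}
Define $\mu_t$ as stated. By \eqref{int} and \eqref{law3}, its total mass is the
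volume of $\Omega_t$, which is locally bounded in $t$. On the ray from $y$ we
have $v-u\le v(y)=(v-u)(y)$. Inserting this in \eqref{int} and using
\eqref{law3} gives \eqref{cmVI}.

It remains to show that $\partial_t\chi=\mu_t\,dt$. The Lipschitz functions
$\chi_\eps=\min(u/\eps,1)$ converge boundedly to $\chi$ as $\eps\to0$. Almost
everywhere, $\partial_t\chi_\eps$ equals $\partial_tu/\eps$ on $\{0<u<\eps\}$ and
$0$ elsewhere. For $\varphi\in C_c^1(\bR^n\times(a,b))$, Proposition \ref{rays}
gives
\begin{multline*}
-\iint\chi_\eps\,\partial_t\varphi\,dx\,dt\\
=\int_a^b\!\int_{\Gamma_t^+}\bigg[\frac1\eps\int_0^{\min(\eps,\gamma(y))}
\varphi(G(y,s),t)\,J(y,s)\,ds\bigg]d\mu_t(y)\,dt .
\end{multline*}
The bracket is uniformly bounded for $\eps\le1$ by \eqref{Jbd}, and it tends to
$\varphi(y,t)$. By dominated convergence,
$-\iint\chi\,\partial_t\varphi\,dx\,dt=\iint\varphi\,d\mu_t\,dt$.
\end{proof}

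\appendix

\section{The parabolic Alexandrov theorem}\label{App}

The lemma below is the Lipschitz case of a theorem of Krylov
\cite[Appendix 2]{Kry}. We deduce it from two classical results. By Alexandrov's
theorem \cite[Section 6.4]{EGar}, a convex function has a second order Taylor
expansion at a.e.\ point. By Lebesgue's differentiation theorem for doubling
measures \cite[Chapter 1]{Hei}, a.e.\ point is a Lebesgue point of a given
bounded measurable function of $(x,t)$ with respect to the cylinders
$B_\lambda(x)\times(t-\lambda^2,t+\lambda^2)$.

\begin{lemma}\label{alex}
Let $\Psi(x,t)$ be Lipschitz on the product of a ball and an interval, and let
$\Psi+C|x|^2$ be convex in $x$. Then for a.e.\ $t$ and a.e.\ $x$ there are a
vector $p$, a symmetric matrix $H$ and a number $q$ such that
\begin{equation}\label{taylor}
\Psi(x+z,t+\tau)=\Psi(x,t)+p\cdot z+\tfrac12Hz\cdot z+q\tau+o(|z|^2+|\tau|).
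\end{equation}
\end{lemma}

\begin{proof}
For a.e.\ $t$ and a.e.\ $x$, the expansion holds for $\tau=0$ with some $p$ and
$H$, and $(x,t)$ is a Lebesgue point of $\partial_t\Psi$ with some value $q$. At
such a point put
$$
\Psi_\lambda(z,\tau)=\lambda^{-2}
\big[\Psi(x+\lambda z,t+\lambda^2\tau)-\Psi(x,t)-\lambda p\cdot z\big].
$$
As $\lambda\to0$, we have $\Psi_\lambda(z,0)\to\frac12Hz\cdot z$ locally
uniformly and $\partial_\tau\Psi_\lambda\to q$ in $L^1_{\rm loc}$. The
$\Psi_\lambda$ are uniformly Lipschitz in $\tau$, hence locally uniformly
bounded. Since $\Psi_\lambda+C|z|^2$ is convex in $z$, they are also locally
uniformly Lipschitz in $z$. The only possible limit of a subsequence is
$\frac12Hz\cdot z+q\tau$. By the Arzel\`a--Ascoli theorem $\Psi_\lambda$
converges to this function locally uniformly, which is \eqref{taylor}.
\end{proof}

\end{document}
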